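\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbf{E}^{\mathrm{\acute{e}t}}_{Y\to X}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\sB}{\overline{\mathscr{B}}}
\newcommand{\sO}{\mathscr{O}}
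\newcommand{\sA}{\mathscr{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\ol}{\overline}

\title[Cohomological Descent without Tilting]{Cohomological Descent for Faltings Ringed Sites without Tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structural sheaf of Faltings topos satisfies almost cohomological descent with respect to the v-topology of integrally closed schemes. This theorem of T.~He frees Faltings' approach to $p$-adic Hodge theory from smoothness assumptions on integral models. Its original proof rests on the arc-descent of perfectoid algebras of Bhatt and Scholze, and through it on the tilting correspondence and on Gabber's h-descent in characteristic $p$.

We give a direct proof in the same generality. It uses no tilting, no completion, no arc-topology and no pro-\'etale site. The theorem is reduced to a Mayer-Vietoris sequence for Laurent coverings and to ordinary faithfully flat descent.
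\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{para}
Faltings \cite{Fal02} relates the \'etale cohomology of a $p$-adic variety to differential forms by means of a ringed topos attached to an integral model (cf. \cite[VI]{AGT16}). The classical computations on this topos need a logarithmically smooth model. He \cite{He21,He24} showed that, for an arbitrary model, the cohomology of the structural sheaf modulo $p^n$ can almost be computed in the v-topology. This descent theorem is the main result of \cite{He21}, where it is applied to Faltings' comparison theorem and to the relative Hodge-Tate filtration. The purpose of this article is to prove the descent theorem by elementary commutative algebra.
\end{para}

\begin{para}\label{para:setting}
We first recall the statement. Let $K$ be a \emph{pre-perfectoid field} of mixed characteristic $(0,p)$: its valuation ring $\OK$ is non-discrete of height $1$, and the Frobenius of $\OK/p\OK$ is surjective. The basic example is $K=\ol{\mathbb{Q}_p}$. We put $\eta=\Spec(K)$ and $S=\Spec(\OK)$. The word ``almost'' refers to the maximal ideal $\m$ of $\OK$, and ``coherent'' means quasi-compact and quasi-separated. For a morphism of coherent schemes $V\to U$, we write $U^V$ for the integral closure of $U$ in $V$.

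Let $\I$ be the site of coherent $S$-schemes that are integrally closed in their generic fibre, with the topology given by finite v-coverings (\ref{para:v}). Let $\sO$ be the sheaf on $\I$ associated to $W\mapsto\Gamma(W,\mathcal{O}_W)$.

Consider a morphism of coherent schemes $Y\to X$ such that $X^Y$ is an $S$-scheme with generic fibre $Y$, and let $\I_{Y\to X^Y}$ be the localization of $\I$ at $X^Y$. An object of the \emph{Faltings site} $\E$ is a morphism of coherent schemes $V\to U$ over $Y\to X$, with $U$ \'etale over $X$ and $V$ finite \'etale over $Y\times_XU$. Its topology is generated by the \'etale coverings of $U$ (along which $V$ is pulled back) and the finite \'etale coverings of $V$ (with $U$ fixed). Its structural sheaf is $\sB(V\to U)=\Gamma(U^V,\mathcal{O}_{U^V})$. The $X^Y$-scheme $U^V$ has generic fibre $V$, because $V$ is finite over the generic fibre of $X^Y\times_XU$. The functor $(V\to U)\mapsto U^V$ gives a morphism of ringed sites
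\[
\varepsilon:(\I_{Y\to X^Y},\sO)\longrightarrow(\E,\sB).
\]
These constructions, which are needed to state the theorem, are all that we take from \cite{He21}.
\end{para}

\begin{thm}[{\cite[1.12, 8.14]{He21}, cf. \ref{thm:descent}}]\label{thm:intro}
For every finite locally constant abelian sheaf $\LL$ on $\E$, the natural map
\[
\LL\otimes_\Z\sB\longrightarrow\RR\varepsilon_*(\varepsilon^{-1}\LL\otimes_\Z\sO)
\]
is an almost isomorphism.
\end{thm}

No finiteness or regularity is assumed. The substance of the theorem lies in the following affine statement.

\begin{thm}[{cf. \ref{thm:acyclic}}]\label{thm:intro-acyclic}
Let $W=\Spec(R)$ be an affine object of $\I$ such that the Frobenius of $R/pR$ is almost surjective. Then $R/p^nR\to\RR\Gamma(W,\sO/p^n\sO)$ is an almost isomorphism for every $n>0$.
\end{thm}

\begin{para}
The earlier proofs known to us pass through characteristic $p$. In \cite[\S4, \S5]{He21}, following Bhatt-Scholze \cite[8.10]{BS22}, one starts from Gabber's h-descent for the perfected structural sheaf. One extends it to the v-topology, then to the arc-topology by the method of Bhatt-Mathew \cite{BM21}, and one transports the result to mixed characteristic by the tilting correspondence. A pro-\'etale Faltings site is then introduced and compared with $\E$ in order to deduce \ref{thm:intro}. The analytic counterpart of \ref{thm:intro-acyclic} is due to Scholze \cite[8.8]{Sch17}. It builds on the almost acyclicity of affinoid perfectoid spaces, which is proved in \cite[\S6]{Sch12} by tilting and the approximation lemma.
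\end{para}

\begin{para}
Our argument runs as follows. Let $\pi\in\OK$ be a $p$-th root of $p$ up to a unit. Call a $p$-torsion free $\OK$-algebra $R$ \emph{good} if the Frobenius $R/\pi R\to R/pR$ is an almost isomorphism. Suppose that a class $\alpha$ obstructs the acyclicity of some good algebra, and take it of lowest possible degree.
\begin{enumerate}
\item If $t\in R[1/p]$ has compatible $p$-power roots, then $R[t^{1/p^\infty}]$, $R[t^{-1/p^\infty}]$ and $R[t^{\pm1/p^\infty}]$ are good, by Gauss's lemma. By Mayer-Vietoris, $\alpha$ survives in one of the first two.
\item The class $\alpha$ also survives in the reduced power $\colim_k\prod_{n\geq k}R$, which is a filtered colimit of split extensions of $R$. There, roots modulo $p$ give rise to exact roots. Together with (1), this makes any ideal $(f,g)$ with $g\mid\pi$ principal without killing $\alpha$.
\item By iteration, we may suppose that all finitely generated ideals containing $\pi$ are principal. Every covering is then flat modulo $\pi$, and faithfully flat descent shows that $\alpha=0$.
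\end{enumerate}
No approximation lemma is needed, because an ideal containing $\pi$ does not change when $f$ is modified modulo $p$. The general theorem on tensor products of perfectoid algebras is not needed either, because the tensor products in (3) are flat modulo $\pi$. Finally, the obstruction groups commute with filtered colimits. This fact justifies the iteration, and it also replaces the pro-\'etale Faltings site. The general results that we quote are stated in \ref{para:v} and \ref{para:sheaves}; none of them involves the Frobenius.
\end{para}

\begin{para}
Several ingredients have antecedents. Laurent coverings go back to Tate \cite{Tat71}. Their presentation by means of $p$-power roots is modelled on \cite[6.4]{Sch12}, and our use of the Gauss norm on the treatment of uniform Banach rings by Kedlaya-Liu \cite[\S2.8]{KL15}. Step (3) is an algebraic form of Scholze's automatic flatness over totally disconnected spaces \cite[7.23]{Sch17}, and his proof of v-descent is the closest to ours in outline. Following a class of lowest degree through filtered colimits is a familiar technique (cf. \cite{BM21}). Reduced powers were used in almost ring theory by Gabber \cite[\S17.5]{GR18}, and ultrapowers of perfectoid fields by Jahnke-Kartas \cite{JK23}. The proofs of the preliminary statements \ref{lem:val}.(2) and \ref{prop:colim} follow the same standard lines as \cite[3.15, 3.8]{He21}. What we believe to be new is the combination of (1) and (2), which reaches the flat situation without tilting.
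\end{para}

\begin{para}
Section \ref{sec:site} defines the obstruction groups and establishes their formal properties. Section \ref{sec:good} treats good algebras and their Laurent coverings. We prove \ref{thm:intro-acyclic} in section \ref{sec:acyclic} and \ref{thm:intro} in section \ref{sec:descent}.
\end{para}

\section{Notation and Conventions}

\begin{para}\label{para:almost}
We keep the notation of \ref{para:setting}. Rings and schemes belong to a fixed universe, and sheaves take values in a larger one. We often write $M/a$ for $M/aM$.

Let $v$ be the valuation of $K$. If $0<v(a)<v(p)$ and $a\equiv b^p \bmod p$, then $v(a)=pv(b)$. Such values generate the value group, which is therefore $p$-divisible. We fix $\pi\in\OK$ with $v(\pi)=v(p)/p$. The Frobenius induces an isomorphism $\OK/\pi\to\OK/p$.

The ideal $\m$ is flat, it is a filtered union of principal ideals, and $\m^2=\m$. A module or a sheaf of modules $M$ is \emph{almost zero} if $\m M=0$, or equivalently if $\m\otimes_{\OK}M=0$. A morphism of complexes is an \emph{almost isomorphism} if its cone has almost zero cohomology.
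\end{para}

\begin{para}
For an $\OK$-algebra $R$, we denote by $\ol R$ the integral closure of the image of $R$ in $R[1/p]$. This construction commutes with localizations and filtered colimits. The affine objects of $\I$ are the spectra of the algebras with $R=\ol R$. A fibred product in $\I$ is the integral closure of the fibred product of schemes in its generic fibre. Hence $R\mapsto\Spec(\ol R)$ takes tensor products to fibred products in $\I$.

A \emph{test valuation} of $R$ is a homomorphism $R\to\cV$ to a valuation ring (possibly a field) in which $p\neq0$. It extends uniquely to $R[1/p]\to\Frac(\cV)$, and this extension maps $\ol R$ into $\cV$.
\end{para}

\begin{para}\label{para:v}
An extension of valuation rings is an injective local homomorphism. A finite family $\{W_i\to W\}$ of morphisms of coherent schemes is a \emph{v-covering} if every morphism $\Spec(\cV)\to W$, with $\cV$ a valuation ring, lifts to some $W_i$ after an extension of $\cV$. We use the same word for ring homomorphisms. We need two facts from \cite{Ryd10}, where v-coverings are called universally subtrusive.
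\begin{enumerate}
\item An integral surjective morphism is a v-covering \cite[2.5, 2.9]{Ryd10}.
\item A finitely presented v-covering of a filtered colimit of rings $\colim R_\lambda$ is the base change of a finitely presented v-covering of some $R_\lambda$ \cite[6.4]{Ryd10}.
\end{enumerate}
Statement (2) also holds with ``faithfully flat finite \'etale algebra'' in place of ``finitely presented v-covering'' \cite[8.8.2, 8.10.5, 17.7.8]{EGA4}.
\end{para}

\begin{para}\label{para:sheaves}
On a site defined by a pretopology, call a presheaf of modules \emph{\v Cech acyclic} if its augmented \v Cech complex is exact for every covering. Such a presheaf is a sheaf with no higher cohomology on any object \cite[03F9]{Sta}. An injective sheaf is \v Cech acyclic, its restriction maps along monomorphisms are surjective, and it remains injective on every localization of the site.
\end{para}

\section{Obstruction Groups on the v-site}\label{sec:site}

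\begin{lem}\label{lem:val}
Let $R$ be an $\OK$-algebra.
\begin{enumerate}
\item An element $x\in R[1/p]$ lies in $\ol R$ if every test valuation $R\to\cV$ maps it into $\cV$.
\item Let $\{R\to R_i\}$ be a finite family such that every test valuation $R\to\cV$ factors through some $R_i$ after an extension of $\cV$. Then $\{\ol R\to\ol{R_i}\}$ is a v-covering.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $x\notin\ol R$, and let $B$ be the $R$-subalgebra of $R[1/p][1/x]$ generated by $1/x$. Then $1/x$ is not a unit of $B$, since otherwise $x$ would be integral over $R$. Choose a maximal ideal $\p\ni1/x$ of $B$ and a minimal prime $\q\subseteq\p$. The nonzero divisor $p$ does not lie in $\q$. A valuation ring $\cV$ dominating $(B/\q)_\p$ thus gives a test valuation with $x\notin\cV$.

(2) Let $\ol R\to\cV$ be any homomorphism to a valuation ring, with kernel $\p$. Choose a minimal prime $\q\subseteq\p$, so that $p\notin\q$, and a valuation ring $\cV_1$ dominating $(\ol R/\q)_\p$. Enlarge $\cV_1$ by adjoining variables with the Gauss valuation and passing to an algebraic closure, so that its residue field $k$ contains $\Frac(\cV)$ as an extension of $\kappa(\p)$. Let $\cV_2$ be a valuation ring of $k$ dominating $\cV$, and let $\cW\subseteq\cV_1$ be its preimage. Then $\cW$ is a valuation ring, and $\ol R\to\cW$ is a test valuation lifting $\ol R\to\cV_2$. By assumption, there is an extension $\cW\to\cW'$ receiving a compatible map from some $R_i$, hence from $\ol{R_i}$. As $\cW'$ is faithfully flat over $\cW$, it has a prime $\mathfrak r$ over the kernel of $\cW\to\cV_2$. The map $\ol{R_i}\to\cW'/\mathfrak r$ is the required lifting.
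\end{proof}

\begin{para}\label{para:H}
Fix an injective resolution $\sO/\pi\to\cJ^\bullet$ of sheaves of $\OK$-modules on $\I$. For any $\OK$-algebra $R$, we put $\cJ^j(R)=\cJ^j(\Spec(\ol R))$ and
\begin{align}
C(R)&=\big[\,\ol R/\pi\to\cJ^0(R)\to\cJ^1(R)\to\cdots\big],\\
\cH^q(R)&=\m\otimes_{\OK}H^q(C(R)),
\end{align}
where $\ol R/\pi$ sits in degree $-1$. These are functors of $R$, and they vanish when $p$ is invertible in $R$. All the groups $\cH^q(R)$ vanish if and only if $\ol R/\pi\to\RR\Gamma(\Spec(\ol R),\sO/\pi)$ is an almost isomorphism.

The complex $C$ becomes exact after sheafification on $\I$, and it commutes with finite products of algebras. Hence \emph{every class in $H^q(C(R))$ or in $\cH^q(R)$ is killed by some v-covering $\ol R\to R'$ with $R'=\ol{R'}$.}
\end{para}

\begin{prop}\label{prop:colim}
The functors $\cH^q$ commute with filtered colimits of $\OK$-algebras.
\end{prop}
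\begin{proof}
Let $\sA$ be the category of $\OK$-algebras and $\sA_0$ the full subcategory of finitely presented ones. We give their opposite categories the v-topology. The functor $P(R)=\ol R/\pi$ commutes with filtered colimits, so it suffices to show that $H^q(\cJ^\bullet(R))$ does. Let $P^{\mathrm a}$ be the sheafification of $P$ on $\sA^{\mathrm{op}}$. We compute its cohomology with two resolutions.

The functors $\cJ^j$ are \v Cech acyclic on $\sA^{\mathrm{op}}$ by \ref{lem:val}.(2). If $\ol R\to R'$ is a v-covering, then so is $\{R\to R',\,R\to R/p\}$, and $C(R/p)=0$. By \ref{para:H}, the complex $C$ is therefore locally exact on $\sA^{\mathrm{op}}$. It follows from \ref{para:sheaves} that $H^q(\cJ^\bullet(R))=H^q(\Spec(R),P^{\mathrm a})$, functorially in $R$.

Next, let $F^\bullet$ be an injective resolution on $\sA_0^{\mathrm{op}}$ of the sheafification of $P|_{\sA_0}$. Extend it to $\sA$ by $F^j(R)=\colim F^j(A)$, where $A\to R$ runs through the maps with $A\in\sA_0$. The extended functors commute with filtered colimits. The complex $0\to P\to F^0\to F^1\to\cdots$ is locally exact on $\sA^{\mathrm{op}}$, since each of its cohomology classes comes from some $A\in\sA_0$.

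We claim that $F^j$ is \v Cech acyclic on $\sA^{\mathrm{op}}$. Given a v-covering $\{R\to R_i\}$, write each $R_i$ as a filtered colimit of finitely presented $R$-algebras. These still form v-coverings, so we may assume that the $R_i$ are finitely presented over $R$. By \ref{para:v}.(2), the covering is then a filtered colimit of coverings in $\sA_0$, for which the augmented \v Cech complex is exact. This proves the claim. Thus $H^q(\Spec(R),P^{\mathrm a})=H^q(F^\bullet(R))$, which commutes with filtered colimits.
\end{proof}

\begin{lem}\label{lem:MV}
Let $R$ be an $\OK$-algebra, $R_1,R_2$ two $R$-algebras, and $R_{12}=R_1\otimes_RR_2$. Assume that
\begin{enumerate}
\item each $R_i[1/p]$ is a localization of $R[1/p]$;
\item every test valuation of $R$ factors through $R_1$ or $R_2$;
\item the sequence $0\to\ol R/\pi\to\ol{R_1}/\pi\oplus\ol{R_2}/\pi\to\ol{R_{12}}/\pi\to0$ is almost exact.
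\end{enumerate}
Then there is a long exact sequence
\[
\cdots\to\cH^{q-1}(R_{12})\to\cH^q(R)\to\cH^q(R_1)\oplus\cH^q(R_2)\to\cH^q(R_{12})\to\cdots.
\]
\end{lem}
\begin{proof}
By (1), we have $\ol{R_i\otimes_RR_i}=\ol{R_i}$, so the maps $\Spec(\ol{R_i})\to\Spec(\ol R)$ are monomorphisms of $\I$. They form a covering by (2) and \ref{lem:val}.(2). Since $\cJ^j$ is an injective sheaf, the sequence
\[
0\to\cJ^j(R)\to\cJ^j(R_1)\oplus\cJ^j(R_2)\to\cJ^j(R_{12})\to0
\]
is exact. Together with (3), this gives a short exact sequence of the complexes $\m\otimes_{\OK}C(-)$.
\end{proof}

\begin{cor}\label{cor:zar}
For every $\OK$-algebra $R$, the map $\cH^q(R)\to\cH^q((1+\m R)^{-1}R)$ is bijective.
\end{cor}
\begin{proof}
An element $u\in1+\m R$ is invertible modulo $p$. Applying \ref{lem:MV} to $R_1=R[1/u]$ and $R_2=R[1/p]$, we get $\cH^q(R)=\cH^q(R[1/u])$. We conclude by \ref{prop:colim}.
\end{proof}

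\section{Good Algebras and Laurent Coverings}\label{sec:good}

\begin{defn}
An $\OK$-algebra $R$ is \emph{good} if it is $p$-torsion free and if the map $\varphi_R:R/\pi\to R/p$, $x\mapsto x^p$, has almost zero kernel and cokernel.
\end{defn}

These are the $p$-torsion free almost pre-perfectoid algebras of \cite[5.19]{He21}.

\begin{para}\label{para:good}
Through the isomorphism $\OK/\pi\to\OK/p$, the map $\varphi_R$ is a homomorphism of $\OK/\pi$-algebras. Its formation commutes with products, filtered colimits, localizations and tensor products, and these operations preserve almost isomorphisms. Hence good algebras are stable under the first three operations, and a tensor product $B\otimes_AB'$ of good algebras is good provided that it is $p$-torsion free.

If $R$ is good, then \emph{every $x\in\m R$ is congruent modulo $pR$ to a $p^n$-th power, for every $n$}. Indeed, write $x=a^px'$ with $a\in\m$ and $x'\in\m R$. Then $x'\equiv y^p$ for some $y\in R$, so that $x\equiv(ay)^p$ with $ay\in\m R$, and we can iterate.
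\end{para}

The next lemma is well known (cf. \cite[5.6, 5.7]{Sch12}).

\begin{lem}\label{lem:closed}
Let $R$ be a $p$-torsion free $\OK$-algebra. Then $\varphi_R$ is almost injective if and only if $\m\ol R\subseteq R$.
\end{lem}
\begin{proof}
If $x\in R$ and $x^p\in pR$, then $x/\pi\in\ol R$. This proves that the condition is sufficient.

Conversely, assume that $\varphi_R$ is almost injective, and put $R_*=\{x\in R[1/p]\mid\m x\subseteq R\}$. We claim that $x^p\in R_*$ implies $x\in R_*$. By descending induction on an integer $k$ with $\pi^kx\in R_*$, we may assume that $\pi x\in R_*$. For $a\in\m$, the element $y=a\pi x$ lies in $R$ and $y^p\in pR$. Thus $\m y\subseteq\pi R$, that is, $\m ax\subseteq R$. As $\m^2=\m$, the claim follows.

Now let $x\in\ol R$ and $a\in\m$. Since $R[x]$ is a finite $R$-module, $p^NR[x]\subseteq R$ for some $N$. Hence $(ax)^{p^n}\in R$ for large $n$, and $ax\in R_*$ by the claim. Therefore $\m x=\m^2x\subseteq R$.
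\end{proof}

Good algebras are produced by a device of Faltings (cf. \cite[II.9.10]{AGT16}).

\begin{lem}\label{lem:tower}
Every $\OK$-algebra $R$ with $R=\ol R$ has an integral extension $R\subseteq R_\infty$ such that $R_\infty=\ol{R_\infty}$ and $R_\infty$ is good. If $p$ lies in the Jacobson radical of $R$, then $R_\infty[1/p]$ is moreover a filtered union of faithfully flat finite \'etale $R[1/p]$-algebras.
\end{lem}
\begin{proof}
Put $R_0=R$ and $R_{n+1}=\ol{R_n'}$, where
\[
R_n'=R_n[x_f\mid f\in R_n]/(x_f^{p^2}-px_f-f\mid f\in R_n).
\]
The $R_n$-module $R_n'$ has a basis of monomials, so $R_n\subseteq R_{n+1}$ is an integral extension. The union $R_\infty$ satisfies $R_\infty=\ol{R_\infty}$, and each of its elements is a $p$-th power modulo $p$. It is good by \ref{lem:closed}.

For the second assertion, we show by induction on $n$ that every finite subset of $R_n[1/p]$ lies in a faithfully flat finite \'etale $R[1/p]$-subalgebra. A finite subset of $R_{n+1}[1/p]=R'_n[1/p]$ involves finitely many $x_f$ and finitely many coefficients. Choose such a subalgebra $E\subseteq R_n[1/p]$ containing these $f$ and these coefficients. The algebra generated over $E$ by these $x_f$ is presented by their equations, so it is finite and faithfully flat over $E$. The derivatives of the equations are $-p(1-px_f^{p^2-1})$. They are invertible in that algebra, because $p$ lies in the Jacobson radical of the finite $R$-algebra $R[x_f]$. Hence the algebra is \'etale over $E$.
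\end{proof}

\begin{prop}\label{prop:laurent}
Let $R$ be a good algebra and let $t_0,t_1,\ldots\in R[1/p]$ satisfy $t_{n+1}^p=t_n$. Consider the $R$-subalgebras
\[
R_+=R[t_n\mid n\geq0]\subseteq R[1/p],\qquad R_-=R[t_n^{-1}\mid n\geq0]\subseteq R_\pm=R[t_n^{\pm1}\mid n\geq0]\subseteq R[1/p][1/t_0].
\]
\begin{enumerate}
\item The algebras $R_+$, $R_-$ and $R_\pm$ are good.
\item For each $q$, there is an exact sequence $\cH^{q-1}(R_\pm)\to\cH^q(R)\to\cH^q(R_+)\oplus\cH^q(R_-)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $A$ be $R_+$, $R_-$ or $R_\pm$, and let $B$ be $R[T^{1/p^\infty}]$, $R[T^{-1/p^\infty}]$ or $R[T^{\pm1/p^\infty}]$ respectively. The algebra $B$ is good, as one sees on each monomial. Sending $T^{\pm1/p^n}$ to $t_n^{\pm1}$ defines a surjection $B\to A$; let $J$ be its kernel. Thus $\varphi_A$ is almost surjective, and $A$ is $p$-torsion free by definition. It remains to prove that $\varphi_A$ is almost injective. Let $b\in B$ satisfy $b^p\equiv F\bmod pB$ with $F\in J$, and let $a\in\m$. We shall show that $a^3b\in\pi B+J$.

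Put $h_n=T^{1/p^n}-t_n$ if $A=R_+$, and $h_n=1-t_nT^{-1/p^n}$ in the other two cases. For any $c\in\m$ and large $n$, we have $(ct_n)^{p^n}=c^{p^n}t_0\in R$, whence $\m ct_n\subseteq R$ by \ref{lem:closed}. We can therefore fix $n$ so large that $at_{n+1}\in R$ and that all exponents of $F$ lie in $p^{-n}\Z$. In the subring of $B[1/p]$ formed by the elements with such exponents, the kernel of the map to $A[1/p]$ is generated by $h_n$. So $F=h_nQ$ for some $Q$ in this subring.

For any test valuation of $R$, the associated Gauss norm (the maximum of the absolute values of the coefficients) is multiplicative. We have $\|F\|\leq1$, and $\|h_n\|\geq1$ because one coefficient of $h_n$ is $1$. Hence $\|Q\|\leq1$. By \ref{lem:val}.(1), the coefficients of $Q$ lie in $\ol R$. Thus $aQ\in B$ by \ref{lem:closed}, and $a^pQ\equiv G^p\bmod pB$ for some $G\in B$. On the other hand, $ah_{n+1}$ lies in $J$, and $(ah_{n+1})^p\equiv a^ph_n\bmod pB$. Therefore
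\[
(a^2b)^p\equiv a^{2p}F=(a^ph_n)(a^pQ)\equiv(ah_{n+1}G)^p\mod pB.
\]
As $\varphi_B$ is almost injective, $a(a^2b-ah_{n+1}G)\in\pi B$. So $a^3b\in\pi B+J$, as required.

(2) We apply \ref{lem:MV} to $R_+$ and $R_-$, noting that $\ol{R_+\otimes_RR_-}=\ol{R_\pm}$. The first condition is clear. A test valuation of $R$ factors through $R_+$ if $|t_0|\leq1$, and through $R_-$ if $|t_0|\geq1$, which gives the second. For the third, consider the sequence
\begin{equation}\label{eq:laurent}
0\to\ol R\to\ol{R_+}\oplus\ol{R_-}\to\ol{R_\pm}\to0.
\end{equation}
An element of the kernel in the middle amounts to an element $x\in\ol{R_+}\subseteq R[1/p]$ whose image in $R[1/p][1/t_0]$ lies in $\ol{R_-}$. Then $|x|\leq1$ for every test valuation of $R$, so $x\in\ol R$ by \ref{lem:val}.(1). Moreover, $R_\pm$ is the sum of the images of $R_+$ and $R_-$, and $\m\ol{R_\pm}\subseteq R_\pm$ by (1) and \ref{lem:closed}. Hence \eqref{eq:laurent} is almost exact. Its terms are flat over $\OK$, so it remains almost exact modulo $\pi$.
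\end{proof}

\section{Almost Acyclicity of Good Algebras}\label{sec:acyclic}

\begin{lem}\label{lem:flat}
Let $A$ be a $p$-torsion free $\OK$-algebra in which every finitely generated ideal containing $\pi$ is principal, and let $M,N$ be $p$-torsion free $A$-modules. Then $M/\pi$ is flat over $A/\pi$, and $M\otimes_AN$ is $p$-torsion free.
\end{lem}
\begin{proof}
A divisor $g$ of $\pi$ is a nonzero divisor on $A$ and on $M$, so $\Tor_1^A(M,A/g)=0$. By filtered colimits, $\Tor_1^A(M,L)=0$ for every cyclic $A/\pi$-module $L$. By extensions and filtered colimits, the same holds for every $A/\pi$-module $L$. This gives the first assertion. For the second, tensor the exact sequence $0\to N\xrightarrow{\pi}N\to N/\pi\to0$ with $M$.
\end{proof}

\begin{thm}\label{thm:acyclic}
For every good algebra $R$ and every integer $q$, we have $\cH^q(R)=0$. Consequently, $R/p^n\to\RR\Gamma(\Spec(\ol R),\sO/p^n)$ is an almost isomorphism for every $n>0$.
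\end{thm}

This contains \ref{thm:intro-acyclic}, since the algebra considered there is good by \ref{lem:closed}.

\begin{proof}
The second assertion follows from the first by \ref{lem:closed} and d\'evissage along the powers of $\pi$, as $R$ and $\sO$ are $p$-torsion free. We prove the first by induction on $q$, the case $q<-1$ being trivial. Assume that $\cH^j$ vanishes on all good algebras for $j<q$, and suppose that there are a good algebra $R$ and a nonzero class $\alpha\in\cH^q(R)$. Let $\sS$ be the category of good $R$-algebras $A$ such that the image of $\alpha$ in $\cH^q(A)$ is nonzero. It is stable under filtered colimits by \ref{prop:colim}.

\smallskip
\emph{Step 1. Let $A\in\sS$ and $f,g\in A$ with $g\mid\pi$. There is a morphism $A\to A'$ in $\sS$ such that $(f,g)A'$ is principal.}

By \ref{cor:zar}, we may assume that $1+\m A\subseteq A^\times$. Each diagonal map $A\to\prod_{n\geq k}A$ has a retraction, so its target lies in $\sS$. Hence so does the reduced power
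\[
A^\diamond=\colim_k\prod_{n\geq k}A.
\]
Fix $a\in\m$ with $v(a\pi)<v(p)$. By \ref{para:good}, for each $n$ there are $f_n,g_n\in A$ with
\[
f_n^{p^n}\equiv af,\qquad g_n^{p^n}\equiv ag\mod pA.
\]
The elements $x_k=(f_n^{p^{n-k}})_{n\geq k}$ and $y_k=(g_n^{p^{n-k}})_{n\geq k}$ of $A^\diamond$ satisfy $x_{k+1}^p=x_k$ and $y_{k+1}^p=y_k$. Since $p\in ag\,\m A$, each $g_n^{p^n}$ is $ag$ times a unit. Thus $y_0$ is $ag$ times a unit of $A^\diamond$, and in particular it divides $p$. As $x_0\equiv af\bmod pA^\diamond$, we get
\[
(x_0,y_0)A^\diamond=a\cdot(f,g)A^\diamond.
\]
Apply \ref{prop:laurent} to $A^\diamond$ and the elements $t_k=x_k/y_k$ of $A^\diamond[1/p]$. We have $\cH^{q-1}(A^\diamond_\pm)=0$ by the induction hypothesis, so one of $A^\diamond_+$ and $A^\diamond_-$ lies in $\sS$. Call it $A'$. The ideal $a\cdot(f,g)A'$ is generated by $y_0$ in the first case and by $x_0$ in the second. Since $a$ is a nonzero divisor of $A'$, the ideal $(f,g)A'$ is principal.

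\smallskip
\emph{Step 2. There is $A\in\sS$ in which every finitely generated ideal containing $\pi$ is principal.}

Given $B\in\sS$, well-order the pairs $(f,g)\in B^2$ with $g\mid\pi$. Apply Step 1 to their images one after another, taking colimits at limit ordinals. We obtain a morphism $B\to B'$ in $\sS$ such that all these pairs generate principal ideals of $B'$. Let $A\in\sS$ be the colimit of the resulting sequence $R\to R'\to R''\to\cdots$. Any pair $(f,g)\in A^2$ with $g\mid\pi$ comes from a pair with the same property at a finite stage, so it generates a principal ideal. A generator of this ideal again divides $\pi$. By induction on $r$, every ideal $(\pi,f_1,\dots,f_r)$ of $A$ is principal.

\smallskip
\emph{Step 3. Such an algebra $A$ cannot lie in $\sS$.}

By \ref{para:H}, the class $\alpha$ is killed by a v-covering $\ol A\to B$ with $B=\ol B$. Replacing $B$ by $B_\infty$, we may assume that $B$ is good (\ref{lem:tower} and \ref{para:v}.(1)). The map $\Spec(B)\to\Spec(A)$ is surjective, so $A/\pi\to B/\pi$ is faithfully flat by \ref{lem:flat}. By the same lemma, the algebras $B^i=B\otimes_A\cdots\otimes_AB$ ($i+1$ factors) are $p$-torsion free. They are therefore good (\ref{para:good}). Consider the sequence of complexes
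\[
0\to\m\otimes_{\OK}C(A)\to\m\otimes_{\OK}C(B^0)\to\m\otimes_{\OK}C(B^1)\to\cdots.
\]
It is exact in each degree $j\geq0$, since $\cJ^j$ is \v Cech acyclic. In degree $-1$, it is identified by \ref{lem:closed} with the tensor product of $\m$ and
\[
0\to A/\pi\to B^0/\pi\to B^1/\pi\to\cdots,
\]
which is exact by faithfully flat descent. We obtain a convergent spectral sequence
\[
E_1^{i,j}=\cH^j(B^i)\Longrightarrow\cH^{i+j}(A)\qquad(i\geq0,\ j\geq-1).
\]
By the induction hypothesis, $E_1^{i,j}=0$ for $j<q$. Hence $\cH^q(A)\to\cH^q(B)$ is injective, and $\alpha$ vanishes in $\cH^q(A)$. This contradiction completes the induction.
\end{proof}

\section{Descent to the Faltings Site}\label{sec:descent}

\begin{thm}\label{thm:descent}
In the situation of {\rm\ref{para:setting}}, the map $\LL\otimes_\Z\sB\to\RR\varepsilon_*(\varepsilon^{-1}\LL\otimes_\Z\sO)$ is an almost isomorphism for every finite locally constant abelian sheaf $\LL$ on $\E$.
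\end{thm}
\begin{proof}
The assertion is local on $\E$ and additive in $\LL$, and integers prime to $p$ are invertible in $\OK$. So we may take $\LL=\Z/p^n\Z$. As $\sB$ and $\sO$ are $p$-torsion free, d\'evissage reduces us to the map $\sB/\pi\to\RR\varepsilon_*(\sO/\pi)$. Its cone is the sheafification of the complex of presheaves
\[
(V\to U)\longmapsto\big[\,\sB(V\to U)/\pi\to\cJ^0(U^V)\to\cJ^1(U^V)\to\cdots\big].
\]
Let $V\to U$ be an object with $U=\Spec(D)$ affine, and put $R=\sB(V\to U)$. Then $R=\ol R$ is integral over $D$, we have $V=\Spec(R[1/p])$, and the value of the above complex is $C(R)$. It suffices to show that every $\alpha\in\cH^q(R)$ is killed by a covering of $V\to U$.

We claim that for each prime $\p$ of $D$, there are $s\in D\setminus\p$ and a faithfully flat finite \'etale $R_s[1/p]$-algebra $E$ such that $\alpha$ vanishes over the integral closure of $R_s$ in $E$. If $p\notin\p$, take $s=p$ and $E=R[1/p]$. If $p\in\p$, then $p$ lies in the Jacobson radical of $R_\p=R\otimes_DD_\p$, because this ring is integral over $D_\p$. The good algebra $(R_\p)_\infty$ of \ref{lem:tower} is then a filtered union of integral closures of $R_\p$ in faithfully flat finite \'etale $R_\p[1/p]$-algebras. By \ref{thm:acyclic} and \ref{prop:colim}, $\alpha$ vanishes over one of these integral closures. The corresponding finite \'etale algebra descends to a faithfully flat finite \'etale $R_s[1/p]$-algebra $E$ for some $s\notin\p$ (\ref{para:v}). Integral closure commutes with localization, so by \ref{prop:colim} the claim holds after shrinking the neighbourhood $\Spec(D_s)$ of $\p$.

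The integral closure of $R_s$ in $E$ is $\sB(\Spec(E)\to\Spec(D_s))$. Finitely many of the open subsets $\Spec(D_s)$ cover $U$, and the corresponding objects $\Spec(E)\to\Spec(D_s)$ form a covering of $V\to U$ that kills $\alpha$.
\end{proof}

\begin{rem}
The proof uses only that $U^V$ has generic fibre $V$, and that Zariski coverings of $U$ and finite \'etale coverings of $V$ are coverings in the site. It therefore applies without change to the pro-\'etale Faltings site, and gives \cite[8.12]{He21} as well.
\end{rem}

\begin{cor}[{cf. \cite[8.13]{He21}}]
In the situation of {\rm\ref{para:setting}}, assume that $X^Y=\Spec(A)$ is affine and that the Frobenius of $A/pA$ is almost surjective. Then $A/p^nA\to\RR\Gamma(\E,\sB/p^n\sB)$ is an almost isomorphism for every $n>0$.
\end{cor}
\begin{proof}
The map $\RR\Gamma(\E,\sB/p^n)\to\RR\Gamma(\I_{Y\to X^Y},\sO/p^n)$ is an almost isomorphism by \ref{thm:descent}. Its composition with the given map is an almost isomorphism by \ref{thm:acyclic}.
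\end{proof}

\end{document}
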